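\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\ee}{{\bf e}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\DD}{\mathsf{D}_{12}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qdim}{qdim}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
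\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large All decompositions of the Moonshine Module\\
with respect to 24 charge conjugation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the rank one lattice generated by a vector of norm $2k$, where $k\ge2$.
We classify all embeddings of $(V_L^+)^{\ot24}$ into the moonshine module $\Vn$ by finite data attached to Type II codes over $\Z_{2k}$, and we decompose $\Vn$ with respect to each of them.
For every $k$ there are embeddings other than those which Shimakura obtained from extremal codes.
For odd $k$ they form exactly one further family, indexed by pairs of $12\times12$ matrices with odd entries and orthogonal rows of norm $4k$, and the decomposition has a closed form.
For $k=3$ this family consists of $315$ conjugacy classes under the Monster.
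\end{abstract}

\section*{Introduction}

The moonshine module $\Vn$ of \cite{FLM} is a holomorphic vertex operator algebra (VOA) of central charge $24$ whose symmetries form the Monster.
A basic way to study it is to restrict it to a well understood rational subVOA.
The usual choice is a Virasoro frame $L(1/2,0)^{\ot48}$, for which there is a general structure theory in terms of binary codes \cite{DGH,LY1,HLM}.

Shimakura \cite{Sh} considered instead $F=(V_L^+)^{\ot24}$, where $L=\Z\al$ and $\ip\al\al=2k\ge4$.
This is a Virasoro frame for $k=2$, and a tensor power of the $W_4$ algebra of central charge $1$ for $k=3$.
From each extremal Type II code of length $24$ over $\Z_{2k}$ he constructed an embedding $F\to\Vn$, and his main theorem is the decomposition of $\Vn$ with respect to it.
We call these embeddings \emph{standard}.
For $k=2$ the theory of Virasoro frames applies to all embeddings.
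For $k\ge3$ we know of no earlier description of all of them.

In this paper we classify arbitrary embeddings $F\to\Vn$ for all $k\ge2$ and give the decomposition for each (Theorem \ref{main}).
An embedding determines a Type II code $C$ over $\Z_{2k}$, which need not be extremal, a binary code $D$ of sign changes preserving $C$, and finitely many phases.
The standard embeddings are the case $|D|=2$, and inequivalent extremal codes give inequivalent embeddings.
For odd $k$ we solve the conditions on these data completely (Theorem \ref{odd}).
The only other possibility is $|D|=4$, with $C$ defining the Niemeier lattice of type $A_1^{24}$.
We deduce that non-standard embeddings exist for every $k$, and we count them for $k=3$.
For even $k$ our classification is an exact parametrization, and we do not enumerate the parameters.

Several ideas come from earlier work.
Exchanging twisted sectors for simple currents in order to reach a lattice VOA is the method of Lam and Yamauchi for Virasoro frames \cite{LY1,LY2}.
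Conditions (T) and (S) below are a finite form of the modular invariance conditions for orbifolds, and the freedom they leave is Vafa's discrete torsion \cite{Va}.
The description of $\Vn$ as an orbifold of the $A_1^{24}$ Niemeier lattice VOA by a four-group, to which Theorem \ref{odd} leads, underlies the triality of \cite{FLM}.

\medskip

All VOAs are over $\C$.
We write $\Z_n=\Z/n\Z$, $\ee(t)=e^{2\pi\sqrt{-1}t}$ and $|\mu|^2=\ip\mu\mu$.
A root is a vector of norm $2$, and $K^\circ$ is the dual of a lattice $K$.
A binary word $d$ is identified with its support, $|d|$ is its weight, and $\1$ is the all-one word.
The character group of $G$ is $G^*$.

\section{Preliminaries}
This section fixes the notation, states the results that we quote, and defines the data used in the classification.

\subsection{The VOA $V_L^+$ and its tensor power}

We build $V_L$ on the ordinary group algebra $\C[L]$.
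Let $\theta$ act on $V_{L^\circ}$ by $\al(n)\mapsto-\al(n)$ and $e^\lm\mapsto e^{-\lm}$.
For $t\in\Z_2$ let $V_L^{T_t}$ be the $\theta$-twisted module on whose top level $T_t$ the element $e^\al$ acts by $(-1)^t$.
On it $\theta$ negates the $\al(n)$ and fixes $T_t$.
Superscripts $\pm$ denote eigenspaces of $\theta$.

The VOA $V_L^+$ is rational and $C_2$-cofinite \cite{Ab2,ABD}.
Its irreducible modules \cite{DN} are listed below, with the quantum dimensions given by the fusion rules of \cite{Ab1}.
\[
\begin{array}{c|cccc}
 &V_L^\pm&V_{\al/2+L}^\pm&V_{r\al/2k+L}\ (0<r<k)&V_L^{T_t,\pm}\\ \hline
\text{lowest weight}&0,\ 1&k/4&r^2/4k&1/16,\ 9/16\\
\qdim&1&1&2&\sqrt k
\end{array}
\]
Fusion with $V_L^-$ exchanges the superscripts $\pm$ and fixes the modules $V_{r\al/2k+L}$ with $0<r<k$.

Put $N=\bigoplus_{i=1}^{24}\Z\al_i\cong L^{\op24}$, $\h=\C\ot N$ and $F=(V_L^+)^{\ot24}$.
Then $V_N=\bigoplus_{a\in\Z_2^{24}}J^a$, where the simple current $J^a$ has the factor $V_L^-$ at the positions in $a$ and $V_L^+$ elsewhere.
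The \emph{type} of an irreducible $F$-module is the set $d\in\Z_2^{24}$ of positions of its twisted factors.
Types add under fusion.
By the table, the monodromy of $J^a$ with a module of type $d$ is $(-1)^{a\cdot d}$.

Embeddings are required to preserve the conformal vector.
An automorphism of $F$ is \emph{monomial} if it is induced by $e^{\al_i}\mapsto\pm e^{\al_{\pi(i)}}$ for a permutation $\pi$.
Two embeddings $F\to\Vn$ are \emph{equivalent} if they differ by an element of the Monster and a monomial automorphism.

\begin{rem}\label{sub}
For $k\ge3$ the space $F_2$ is spanned by the conformal vectors of the $24$ factors, so every automorphism permutes the factors.
If also $k\ne4$, then ${\rm Aut}(V_L^+)$ has order two \cite{DG}.
Thus for $k\ne2,4$ the equivalence classes of embeddings are just the Monster conjugacy classes of subVOAs isomorphic to $F$.
\end{rem}

\subsection{Extensions and orbifolds}

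By an \emph{extension} we mean a simple VOA of CFT type containing $F$ with the same conformal vector.
We use the following known results.
Their positivity hypotheses hold because every irreducible $F$-module other than $F$ has positive lowest weight.

\medskip\noindent
{\bf(A)} \cite{Hu,KO,HKL,CKM}
The extensions are the connected commutative separable algebras with trivial twist in the modular tensor category of $F$-modules.
They are rational and $C_2$-cofinite.
An extension $V$ has $\qdim_FV\le(8k)^{12}$, with equality if and only if it is holomorphic.

\medskip\noindent
{\bf(B)} \cite{DJX,DM1}
Let $V=\bigoplus_{g\in G}V^g$ be an extension graded by a finite abelian group, with all $V^g\ne0$ and $F\subset V^0$.
Then $V^0$ is an extension, the $V^g$ are inequivalent simple currents of $V^0$, and $\qdim_FV=|G|\qdim_FV^0$.
The $V^0$-module structure determines $V$ up to an isomorphism fixing $V^0$.

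\medskip\noindent
{\bf(C)} \cite{DLM,DRX}
Let $W$ be a holomorphic extension and $D$ an elementary abelian $2$-group of automorphisms fixing $F$ pointwise.
For each $d\in D$ there is a unique irreducible $d$-twisted module $W(d)$, and $D$ acts on it projectively.
The irreducible $W^D$-modules are the spaces $\Hom_D(\rho,W(d))$, where $\rho$ runs over the irreducible projective representations with the same cocycle.
They are pairwise inequivalent and have quantum dimension $\dim\rho$ over $W^D$.
Put $Z_{d,g}(v,\tau)=\tr_{W(d)}o(v)\,g\,q^{L(0)-1}$, where $q=\ee(\tau)$.
There are constants $\sigma(d,g)$ such that
\begin{equation}\label{DLM}
Z_{d,g}(v,-1/\tau)=\sigma(d,g)\,\tau^{{\rm wt}[v]}Z_{g,d}(v,\tau)
\end{equation}
for all $v\in W$ homogeneous in Zhu's grading.

\medskip\noindent
{\bf(D)} \cite{Zh,EMS}
The trace functions of the irreducible modules of an extension are linearly independent.
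Suppose that all these modules are simple currents.
Then they form an abelian group $R$, on which $\mathsf q=\ee(\text{lowest weight})$ is a quadratic form with nondegenerate bicharacter $\mathsf b$.
The $S$-matrix of the trace functions is $|R|^{-1/2}\mathsf b(X,Y)^{-1}$.
The direct sum over a subgroup on which $\mathsf q=1$ is again an extension.

\subsection{Codes over $\Z_{2k}$ and orbifold data}

For $\mu\in N^\circ$ put $c(\mu)=(\ip\mu{\al_i})_i\in\Z_{2k}^{24}$.
A code $C\subset\Z_{2k}^{24}$ is of \emph{Type II} if the lattice $\Ga=\{\mu\in N^\circ\mid c(\mu)\in C\}$ is even and unimodular.
It is \emph{extremal} if moreover $\Ga$ has no roots, that is, if $\Ga$ is the Leech lattice $\Lm$.
Codes are equivalent if they differ by a signed permutation.

Let $\C\{\Ga\}$ be the twisted group algebra, so that $e^\mu e^\nu=(-1)^{\ip\mu\nu}e^\nu e^\mu$.
It comes with a choice of the elements $e^{\al_i}$, which generate a copy of $\C[N]$.
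Thus $V_N\subset W:=V_\Ga$.
A word $d\in\Z_2^{24}$ acts on $\h$ and on $\Z_{2k}^{24}$ by negating the coordinates in $d$.

\begin{dfn}
Let $D\subset\Z_2^{24}$ be a linear code which preserves $C$.
A \emph{lift} of $D$ is an action of $D$ on the algebra $\C\{\Ga\}$ such that $d(e^\mu)\in\C e^{d\mu}$ for $\mu\in\Ga$ and $d(e^\nu)=e^{d\nu}$ for $\nu\in N$.
\end{dfn}

A lift defines an action on $W$ with $F\subset W^D$.
We recall the twisted modules from \cite{Le} and \cite[Section 4]{BK}.
Given $d\in D$, write $\mu_\pm=(\mu\pm d\mu)/2$.
There is a unique irreducible graded $\C\{\Ga\}$-module $U_d=\bigoplus_\lm U_{d,\lm}$, with degrees $\lm\in\R\ot N$ fixed by $d$, such that $e^\mu U_{d,\lm}=U_{d,\lm+\mu_+}$ and
\begin{equation}\label{rel}
d(e^\mu)=\ee\big(\ip\mu\lm-|\mu_-|^2/2\big)\,e^\mu\qquad\text{on }U_{d,\lm}.
\end{equation}
The spaces $U_{d,\lm}$ are finite dimensional, and $U_0=\C\{\Ga\}$.
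We have $W(d)=S_d\ot U_d$, where $S_d$ is the $d$-twisted Fock space, and $U_{d,\lm}$ has weight $|\lm|^2/2+|d|/16$.
On $S_d\ot U_{d,\lm}$,
\begin{equation}\label{vo}
Y(e^\mu,z)=2^{-|\mu_-|^2}
\exp\Big(\sum_{n>0}\frac{\mu(-n)}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{\mu(n)}nz^{-n}\Big)
e^\mu z^{\ip\mu\lm-|\mu_-|^2/2},
\end{equation}
with $n\in\frac12\Z$.
(Our $e^\mu$ is $2^{|\mu_-|^2}$ times the operator $U_\mu$ of \cite{BK}.
There the automorphism is normalized on the fixed sublattice; dropping this normalization only shifts the degrees.)
As an $F$-module, $W(d)$ has type $d$.

A linear action of $D$ on $U_d$ is \emph{compatible} if $gU_{d,\lm}=U_{d,g\lm}$ and $ge^\mu g^{-1}=g(e^\mu)$ for $g\in D$.
For $d=0$ we require it to be the lift itself.
For $d\neq0$ the compatible actions are the linearizations of the projective action in (C).

Suppose that compatible actions are given.
For $d,g\in D$ let $I$ be the complement of $d\cup g$.
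For $\mu\in\Ga$ orthogonal to all $\al_i$ with $i\in I$, define a function on $\Z_{2k}^I$ by
\[
f_{d,g,\mu}(c)=\tr\big(e^\mu g\mid U_{d,\lm}\big),\qquad
\lm=\frac{\mu+d\mu}4+\sum_{i\in I}\frac{c_i\al_i}{2k}.
\]
It is well defined because $e^{\al_i}$ commutes with $e^\mu g$ for $i\in I$.
We write $\hat f(c')=\sum_cf(c)\ee(-c\cdot c'/2k)$ for the finite Fourier transform.

\begin{dfn}\label{datum}
An \emph{orbifold datum} $\cD$ consists of a Type II code $C$, a binary code $D$ preserving $C$, a lift of $D$, and a compatible action on each $U_d$, subject to two conditions.
\begin{itemize}
\item[(T)] Each $d\in D$ acts on $U_{d,\lm}$ as the scalar $\ee(|\lm|^2/2+|d|/16)$.
\item[(S)] Each $\hat f_{d,g,\mu}$ is a positive real multiple of $\ee(|\mu|^2/8)f_{g,d,\mu}$.
\end{itemize}
It is \emph{extremal} if $D$ fixes no nonzero vector of the finite dimensional space
\[
\bigoplus_{d\in D}W(d)_1=\h\op\bigoplus_{d\in D}\Big(U_d[1]\op\big((1-d)\h\ot U_d[1/2]\big)\Big),
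\]
where $U_d[s]$ is the part of weight $s$.
Two data are \emph{equivalent} if one is carried to the other by an isomorphism $\C\{\Ga\}\to\C\{\Ga'\}$ which covers an isometry and sends each $e^{\al_i}$ to some $\pm e^{\pm\al_j}$.
\end{dfn}

For each $k$ there are finitely many data.
Indeed, two lifts differ by characters of $C$, and two compatible actions on $U_d$ differ by a character of $D$.
We will see that (S) amounts to one equation for each pair $d,g$.
Proposition \ref{solve} decides when (T) and (S) can be solved.

\section{Embeddings into $\Vn$ and their decompositions}

We first label the modules which occur.
For $d\in D$ put $A_d=\prod_{i\in d}\Z_2\times\prod_{i\notin d}\Z_{2k}$, and let $C[d]$ be the image of $C$ in $A_d$.
For $x\in A_d$ put $\lm=\sum_{i\notin d}x_i\al_i/2k$ and
\begin{align*}
M_d(x)&=\bigotimes_{i\in d}V_L^{T_{x_i}}\ot\bigotimes_{i\notin d}V_{x_i\al/2k+L},\\
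U_d(x)&=\{u\in U_{d,\lm}\mid e^{\al_i}u=(-1)^{x_i}u\text{ for }i\in d\},
\end{align*}
where the tensor factors keep their positions.

Let $D_x$ be the stabilizer of $x$ in $D$.
An element $g\in D_x$ acts on $M_d(x)$ by $\theta$ in the positions of $g$.
For $\chi\in D_x^*$ let $M_d(x)^\chi$ be the eigenspace.
It is the sum of the irreducible modules obtained by attaching superscripts $\pm$ to the reducible factors so that, for each $g\in D_x$, the product of the signs in $g$ is $\chi(g)$.

On $U_d(x)$ the group $D_x$ acts by $g_x=e^{\lm-g\lm}g$.
Multiplication by the elements $e^\nu$, $\nu\in N$, shows that this representation does not depend on the integers chosen to represent the $x_i$.
For $c\in C$ and $g\in D_c$, let $\eps_g(c)=\pm1$ be the scalar by which $g_c$ acts on the line $U_0(c)$.
Explicitly,
\begin{equation}\label{eps}
e^{\mu-g\mu}g(e^\mu)=\eps_g(c)\,e^\mu\qquad\text{if }c(\mu)=c.
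\end{equation}
Finally, put
\begin{equation}\label{Xd}
X_d=\Big\{x\in A_d\ \Big|\ \ee\Big(\frac{x\cdot c}{2k}+\sum_{i\in d}\frac{c_i^2}{4k}\Big)=\eps_d(c)\text{ for all }c\in C\text{ with }dc=c\Big\}.
\end{equation}

\subsection{Main results}

\begin{thm}\label{main}
Let $k\ge2$.
\begin{enumerate}
\item The assignment $\cD\mapsto V(\cD)=\bigoplus_{d\in D}W(d)^D$ induces a bijection from the equivalence classes of extremal orbifold data onto the equivalence classes of embeddings $(V_L^+)^{\ot24}\to\Vn$.
\item For the embedding given by $\cD$, each $X_d$ is a coset of $C[d]$, and
\[
\Vn\cong\bigoplus_{d\in D}\ \bigoplus_{x\in X_d/D}\ \bigoplus_{\chi\in D_x^*}n_d(x,\chi)\,M_d(x)^\chi,
\]
where
\[
n_d(x,\chi)=\frac1{|D_x|}\sum_{g\in D_x}\chi(g)\tr\big(g_x\mid U_d(x)\big),\qquad
\sum_\chi n_d(x,\chi)=\frac{(2k)^{12}}{k^{|d|/2}\,|C[d]|}.
\]
\item An embedding is equivalent to a standard one if and only if $|D|=2$.
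The classes of such embeddings correspond bijectively to the classes of extremal Type II codes of length $24$ over $\Z_{2k}$.
\end{enumerate}
\end{thm}

Now let $k$ be odd.
Put $B_1=\{1,\dots,12\}$ and $B_2=\{13,\dots,24\}$, and fix a Golay code $\cG$ in which $B_1$ and $B_2$ are codewords.
A \emph{$k$-pair} is a block diagonal matrix $H=H_1\op H_2$, where each $H_j$ is a $12\times12$ matrix of odd integers with $H_jH_j^T=4kI_{12}$.
We call $H$ and $H'$ equivalent if $H'=PHQ$ for signed permutation matrices $P,Q$ such that the permutation underlying $Q$ preserves $\cG$.
Set
\[
C_H=\{\tfrac12Hy\bmod 2k\mid y\in\Z^{24},\ y\bmod2\in\cG\}.
\]
Let $d_j$ be the word $B_j$, and let $w_j(x)$ be the number of odd entries of $x$ in $B_j$.
With $\delta=(-1)^{(k+1)/2}$ and unit vectors $u_i$, define $s_d\in A_d$ and signs $\kappa_j(d)$ by
\begin{equation}\label{table}
\begin{array}{c|cccc}
d&0&d_1&d_2&\1\\ \hline
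s_d&0&ku_{24}&ku_1&ku_1+ku_{24}\\
\kappa_1(d)&1&\delta&-1&\delta\\
\kappa_2(d)&1&1&\delta&-\delta
\end{array}
\end{equation}

\begin{thm}\label{odd}
Let $k\ge3$ be odd.
\begin{enumerate}
\item The classes of non-standard embeddings $(V_L^+)^{\ot24}\to\Vn$ correspond bijectively to the classes of $k$-pairs.
The embedding attached to $H$ has $C=C_H$ and $D=\{0,d_1,d_2,\1\}$.
\item For a suitable embedding in the class attached to $H$,
\[
\Vn\cong\bigoplus_{d\in D}\ \bigoplus_{x\in(s_d+C_H[d])/D}M_d(x)^{\eta_{d,x}},
\]
where $\eta_{d,x}$ is the restriction to $D_x$ of the character
\begin{equation}\label{eta}
d_1\mapsto\kappa_1(d)(-1)^{\binom{w_1(x)}2+x_{24}},\qquad
d_2\mapsto\kappa_2(d)(-1)^{\binom{w_2(x)}2+x_1}.
\end{equation}
\end{enumerate}
\end{thm}

The proofs occupy the following four subsections.

\subsection{Key lemmas}

The first lemma recovers a lattice VOA from an arbitrary embedding.

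\begin{lem}\label{lattice}
Let $V$ be a holomorphic extension, let $V^d$ be the sum of its $F$-submodules of type $d$, and put $D=\{d\mid V^d\ne0\}$.
Then there are a Type II code $C$ preserved by $D$ and a lift of $D$ such that $V^0\cong V_\Ga^D$ by an isomorphism fixing $F$.
\end{lem}

\begin{proof}
In a simple VOA the product of two nonzero subspaces is nonzero.
Hence $D$ and $P=\{a\mid J^a\text{ occurs in }V\}$ are groups.
For the same reason, if $a\in P$ and $X\subset V^d$ is irreducible, then $J^a\boxtimes X$ occurs in $V$ and has integral weights.
So $D\subset P^\perp$.
Each $J^a$ occurs at most once, because $\Hom_F(J^a,V)=\Hom_V(V\boxtimes J^a,V)$ and the induced object $V\boxtimes J^a$ is simple.
Thus $J^P=\bigoplus_{a\in P}J^a$ is a simple current extension of $F$ inside $V^0$.

Choose a complement $Q$ of $P$ in $\Z_2^{24}$, and consider the subalgebra $J^Q=\bigoplus_{a\in Q}J^a$ of $V_N$.
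It has trivial monodromy with $V^0$.
Therefore $W=V^0\boxtimes J^Q$ is a commutative separable algebra with trivial twist.
It is connected since $P\cap Q=0$, so it is an extension.
By (A) and (B),
\[
(8k)^{12}\ge\qdim_FW=\frac{|Q|}{|D|}(8k)^{12}=\frac{|P^\perp|}{|D|}(8k)^{12}.
\]
Hence $D=P^\perp$, and $W$ is holomorphic.

The subalgebra $J^P\boxtimes J^Q$ of $W$ is isomorphic to $V_N$ over $F$, by (B).
All irreducible $V_N$-modules are simple currents, so $W=V_\Ga$ for an even overlattice $\Ga$ of $N$.
It is unimodular because $W$ is holomorphic.

The $Q$-grading gives an action of $Q^*=P^\perp=D$ on $W$ with $W^D=V^0$.
An element $d$ acts on $J^a$ by $(-1)^{a\cdot d}$ for every $a\in\Z_2^{24}$.
In other words, it acts on $V_N$ by $\theta$ in the positions of $d$.
In particular it preserves $\h$, so it is induced by an automorphism of the Heisenberg vacuum space $\C\{\Ga\}$.
This is the required lift.
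\end{proof}

The second lemma gives the meaning of (T) and (S).

\begin{lem}\label{TS}
Fix a lift and compatible actions on all $U_d$, and put $V^d=W(d)^D$.
Then all irreducible $W^D$-modules are simple currents, and the following hold.
\begin{enumerate}
\item Condition {\rm(T)} holds for $d$ if and only if $\mathsf q(V^d)=1$.
\item Condition {\rm(S)} holds for $(d,g)$ if and only if $\mathsf b(V^d,V^g)=1$.
There is a $\mu$ with $f_{d,g,\mu}\ne0$, and it suffices to check {\rm(S)} for one such $\mu$.
\item Conditions {\rm(T)} and {\rm(S)} hold if and only if $\{V^d\mid d\in D\}$ is a subgroup on which $\mathsf q=1$.
In this case $\bigoplus_dV^d$ is a holomorphic extension.
\end{enumerate}
\end{lem}

\begin{proof}
By (C), the irreducible $W^D$-modules are the $|D|^2$ eigenspaces $W(d)^\chi$.
They have quantum dimension $1$, so they are simple currents.

(i) The operators $d$ and $\ee(L(0))$ on $W(d)$ both implement the automorphism $d$, so they are proportional.
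The ratio can be read off on $V^d$.

(ii) On $W^D$ we have $Z_{d,g}=\sum_\chi\chi(g)Z_{W(d)^\chi}$.
Inserting this into \eqref{DLM} and using (D), we get
\begin{equation}\label{sigma}
\sigma(d,g)=\mathsf b(V^d,V^g)^{-1}.
\end{equation}
Linear independence also gives $Z_{d,g}\ne0$.
If $v\in W$ has lattice degree $\mu$, then $Y(v,z)$ acts on $S_d\ot U_{d,\lm}$ as an operator on $S_d$ tensored with $e^\mu$.
This space contributes to $Z_{d,g}(v,\tau)$ only when $g\lm+\mu_+=\lm$.
That equation says that $\mu$ vanishes on $I$ and that $\lm=\mu_+/2$ outside $I$.
Moreover $\ip\lm{\al_i}\in\Z$ for $i\in I$, by \eqref{rel}.
It follows that some $f_{d,g,\mu}$ is nonzero.

Let $N_I=\bigoplus_{i\in I}\Z\al_i$, and let $Z_c$, $c\in\Z_{2k}^I$, be the trace functions of the irreducible $V_{N_I}$-modules.
For $w\in V_{N_I}$ and $\mu\perp N_I$, formula \eqref{vo} gives
\begin{equation}\label{factor}
Z_{d,g}(w\ot e^\mu,\tau)=\Phi_{d,g,\mu}(\tau)\sum_cf_{d,g,\mu}(c)Z_c(w,\tau).
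\end{equation}
Here $\Phi_{d,g,\mu}$ is the product of $2^{-|\mu_-|^2}$, a real power of $q$, and one factor for each oscillator outside $I$.
For an oscillator of weight $n$, normalized by $[a,a^*]=1$, this factor is
\[
\tr\big(e^{ra^*}e^{-ra}t^{a^*a}\big)=\frac1{1-t}\exp\Big(\frac{-r^2t}{1-t}\Big),
\qquad t=\pm q^n,\quad r\in\R,\quad r^2\le|\mu|^2/n.
\]
The product converges, and it is positive at $\tau=\sqrt{-1}$.

By Poisson summation,
\[
Z_c(w,-1/\tau)=\tau^{{\rm wt}[w]}(2k)^{-|I|/2}\sum_{c'}\ee(-c\cdot c'/2k)Z_{c'}(w,\tau).
\]
The functionals $Z_c(\,\cdot\,,\sqrt{-1})$ are linearly independent.
Indeed, taking $w=h(-1)^m$ inserts into the theta series a monic polynomial of degree $m$ in $\ip h\lm$.
A linear relation would therefore give a measure of Gaussian decay with all moments zero, and such a measure vanishes.
Now substitute \eqref{factor} into \eqref{DLM} at $\tau=\sqrt{-1}$.
Since $e^\mu$ is primary of weight $|\mu|^2/2$, we obtain
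\[
\hat f_{d,g,\mu}=p\,\sigma(d,g)\,\ee(|\mu|^2/8)\,f_{g,d,\mu}\qquad\text{for some }p>0.
\]
As $|\sigma(d,g)|=1$, assertion (ii) follows from \eqref{sigma}.

(iii) If (T) and (S) hold, the $V^d$ generate a subgroup on which $\mathsf q=1$.
Its order is at most $|D|$ because $\mathsf b$ is nondegenerate, so it consists of the $V^d$.
The converse follows from (i) and (ii).
The sum is an extension by (D).
It has the same quantum dimension as $W$, so it is holomorphic.
\end{proof}

\subsection{Classification of the embeddings}

We prove parts (i) and (iii) of Theorem \ref{main}.

Let $\cD$ be extremal.
Then $V=V(\cD)$ is a holomorphic extension with $V_1=0$, and we claim that $V\cong\Vn$.
This is a case of the recent uniqueness theorem \cite{DJJR}, but the following short argument, in the manner of \cite{LY2}, suffices.

Since $\h^D=0$, some word of $D$ contains the position $1$.
So $V'=\bigoplus_{1\notin d}V^d$ is the even part of a nontrivial $\Z_2$-grading of $V$.
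As in Lemma \ref{lattice}, $\widetilde V=V'\boxtimes(F\op J^{\{1\}})$ is a holomorphic extension.
The Lie algebra $\widetilde V_1$ is nonzero and lies in the odd part, so it is abelian.
By \cite[Theorem 3]{DM2}, $\widetilde V\cong V_\Lm$.
The grading involution is $-1$ on $\widetilde V_1$, so it covers $-1$ on $\Lm$ and $V'\cong V_\Lm^+$.
The only nontrivial irreducible $V_\Lm^+$-module with integral weights and no vector of weight one is the twisted summand of $\Vn$.
Hence $V\cong\Vn$ by (B).

Thus $\cD$ defines an embedding, uniquely up to the Monster.
By (B), equivalent data define equivalent embeddings.

\emph{Surjectivity.}
Given an embedding, apply Lemma \ref{lattice} to $V=\Vn$.
By (B), each $V^d$ is a simple current of $W^D$.
By (C) and a comparison of types, $V^d\cong\Hom_D(\rho,W(d))$ with $\dim\rho=1$.
Dividing the projective action by $\rho$ gives a compatible action with $V^d\cong W(d)^D$.
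Lemma \ref{TS} gives (T) and (S), and the datum is extremal because $\Vn_1=0$.
By (B) it defines the given embedding.

\emph{Injectivity.}
Suppose that $\cD$ and $\cD'$ define equivalent embeddings.
After replacing $\cD'$ by an equivalent datum, we have an isomorphism $\phi:V(\cD)\to V(\cD')$ fixing $F$.
It preserves types, so $D=D'$ and $\phi(W^D)=W'^D$.

The eigenspace of $D$ in $W$ which contains $J^a$ is the induced module $W^D\boxtimes J^a$, and the same holds in $W'$.
By (B), the restriction of $\phi$ to $W^D$ extends to a $D$-equivariant isomorphism $\psi:W\to W'$.
It acts on the $J^a$ by scalars which form a character of $\Z_2^{24}$.
Thus $\psi(e^{\al_i})=e^{\pm\al_i}$ and $\psi(\h)=\h$, so $\psi$ comes from an isomorphism $\C\{\Ga\}\to\C\{\Ga'\}$ which matches the lifts.

Under $\psi$, the two actions on $W(d)$ differ by a character of $D$.
Their fixed subspaces are isomorphic $W^D$-modules via $\phi$, so this character is trivial by (C).
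Hence $\cD$ and $\cD'$ are equivalent, and (i) is proved.

For (iii), let $|D|=2$.
Then extremality means that $D=\{0,\1\}$ and that $\Ga$ has no roots.
The automorphisms $\theta$ of $\C\{\Ga\}$ covering $-1$ are involutions, and they are all conjugate under $\Hom(\Ga,\C^\times)$.
The condition $\theta(e^{\al_i})=(e^{\al_i})^{-1}$ determines $e^{\al_i}$ up to sign.
So a lift exists and is unique up to equivalence.
Condition (T) prescribes the action on $U_\1$, namely $-1$, and (S) then holds by Lemma \ref{TS}.
Thus each extremal code has exactly one datum with $|D|=2$ up to equivalence.
The resulting inclusion $F\subset V_\Lm^+\subset\Vn$ is the one of \cite{Sh}.
\qed

\medskip
The next proposition shows how much choice remains once the lift is fixed.

\begin{pro}\label{solve}
A lift of $D$ can be completed to an orbifold datum if and only if $|\lm|^2+|d|/8\in\Z$ whenever $d\in D$ and $U_{d,\lm}\ne0$.
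In that case there are exactly $2^{r(r-1)/2}$ completions, where $r=\dim D$.
\end{pro}

\begin{proof}
Necessity follows by squaring (T).
For the converse, the category of $W^D$-modules is the Drinfeld center of ${\rm Vec}_D^\omega$ for some $\omega\in H^3(D,\C^\times)$, compatibly with the subcategory ${\rm Rep}(D)$ \cite{DNR}.
The class $\omega$ is represented by a product of some of the cocycles
\[
(-1)^{a_ib_ic_i},\qquad(-1)^{a_ib_jc_j}\ \ (i<j),\qquad(-1)^{a_ib_jc_l}\ \ (i<j<l);
\]
see \cite{GMN}.
The twist of a simple object in the sector $d$ has square $\omega(d,d,d)$.
So our hypothesis says that $\omega(d,d,d)=1$ for all $d$.
Distinct squarefree monomials are linearly independent functions on $\Z_2^r$, and hence $\omega=1$.

The irreducible modules therefore form the group $D\times D^*$ with $\mathsf q(d,\chi)=\chi(d)$, and compatible actions exist by (C).
By Lemma \ref{TS}, the completions correspond to the homomorphisms $d\mapsto\chi_d$ with $\chi_d(d)=1$.
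These are the alternating forms on $D$.
\end{proof}

\subsection{Decomposition of the sectors}

\begin{lem}\label{support}
For any lift, $X_d$ is a coset of $C[d]$, and
\begin{equation}\label{Wd}
W(d)\cong\bigoplus_{x\in X_d}M_d(x)\ot U_d(x),\qquad
\dim U_d(x)=\frac{(2k)^{12}}{k^{|d|/2}\,|C[d]|}\quad(x\in X_d).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{rel} to $\mu=\al_i$.
For $i\notin d$ it gives $\ip\lm{\al_i}\in\Z$, and for $i\in d$ it shows that $e^{\al_i}$ has square $1$ on $U_d$.
By \eqref{vo}, the maps
\begin{equation}\label{iso}
(s\ot e^{\lm+\nu})\ot u\longmapsto s\ot e^\nu u\qquad(s\in S_d,\ \nu\in N,\ d\nu=\nu,\ u\in U_d(x))
\end{equation}
identify $\bigoplus_{x\in A_d}M_d(x)\ot U_d(x)$ with $W(d)$ as a twisted $V_N$-module.

Let $0\ne u\in U_d(x)$, and let $c=c(\mu)\in C$ be fixed by $d$, so that $2\mu_-\in N$.
By \eqref{eps}, \eqref{rel} and the relation $e^{2\mu_-}e^\mu=\ee(|\mu_-|^2)e^\mu e^{2\mu_-}$,
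\[
\eps_d(c)\,e^\mu u=\ee\big(\ip\mu\lm+|\mu_-|^2/2\big)\,e^\mu e^{2\mu_-}u
=\ee\Big(\frac{x\cdot c}{2k}+\sum_{i\in d}\frac{c_i^2}{4k}\Big)e^\mu u .
\]
Thus $x\in X_d$, and in particular $X_d$ is nonempty.

The pairing $\ee(x\cdot c/2k)$ identifies $A_d^*$ with the $d$-fixed subgroup of $\Z_{2k}^{24}$.
Since $C$ is self-dual, the annihilator of $C[d]$ is $\{c\in C\mid dc=c\}$.
So $X_d$ is a single coset of $C[d]$.
Each $e^\mu$ maps $U_d(x)$ bijectively onto $U_d(x+c(\mu))$, so the dimension is constant on this coset.
Its value follows from $\qdim_FM_d(x)=2^{24}k^{|d|/2}$ and from $\qdim_FW(d)=(8k)^{12}$, which holds by (C).
\end{proof}

Under \eqref{iso}, an element $g\in D$ sends the summand of $x$ to that of $gx$.
If $g\in D_x$, it acts on $M_d(x)\ot U_d(x)$ as $g\ot g_x$, because $ge^\nu u=e^{g(\lm+\nu)-\lm}g_xu$.
Taking $D$-invariants in \eqref{Wd} proves Theorem \ref{main} (ii).
\qed

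\begin{rem}
Let $D=\{0,\1\}$, and regard $C_2=\{c\in C\mid2c=0\}$ as a binary code of dimension $m$.
By \eqref{Xd}, $\eps_\1$ is a character of $C_2$.
It becomes trivial after changing the signs of some $e^{\al_i}$.
Then $X_\1=C_2^\perp$ and $\dim U_\1(x)=2^{m-12}$, and we recover the main theorem of \cite{Sh}.
\end{rem}

\subsection{The case of odd $k$}

We prove Theorem \ref{odd} in five steps.
In the first two, $\cD$ is an extremal datum.
For a root $\be$, the span of the $e^{d\be}$ is induced from the stabilizer of $\be$.
So extremality implies:
\begin{equation}\label{root}
\text{the stabilizer in $D$ of any root $\be\in\Ga$ acts nontrivially on $e^\be$.}
\end{equation}

\medskip\noindent
{\bf Step 1. The code $D$.}
Put two positions in the same \emph{block} if they belong to the same words of $D$.
For a block $B$ let $E_B$ be the real span of the $\al_i$, $i\in B$, and set
\[
K_B=\{\mu\in\Ga\cap E_B\mid k\mu\in N\}.
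\]
We have $C=kC\op2C$, with $|kC|=2^{12}$ and $|2C|=k^{12}$.
As $k$ is odd, $2C$ is the direct sum of its $D$-eigenspaces, which are the groups $c(K_B)$.

Inner products in $K_B$ lie in $\Z\cap\frac2k\Z=2\Z$.
So $K_B/\sqrt2$ is an integral lattice, of determinant $k^{|B|}/|c(K_B)|^2$.
The product of these determinants over all blocks is $1$.
Hence each $K_B/\sqrt2$ is unimodular, and it is odd since it has vectors of norm $k$.

If $d\cap B=\emptyset$ and $\mu\in K_B$, then $d$ acts on $e^\mu$ by a sign and fixes $e^{k\mu}$.
Hence $d$ fixes $e^\mu$.
By \eqref{root}, $K_B/\sqrt2$ has no vector of norm $1$.
An odd unimodular lattice without such vectors has rank at least $12$, and in rank $12$ it is $\DD^+$ \cite[Chapter 16]{CS}.

Since $\h^D=0$, every position lies in some word of $D$.
So either there is one block and $D=\{0,\1\}$, or, after renumbering, the blocks are $B_1,B_2$ and $D=\{0,d_1,d_2,\1\}$.
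From now on we assume the latter.
Write $E_j=E_{B_j}$, $K_j=K_{B_j}$ and $\Ga_j=\Ga\cap E_j$, and let $\mu_j$ be the component of $\mu$ in $E_j$.

\medskip\noindent
{\bf Step 2. The lattice $\Ga$.}
Choose orthonormal coordinates on $E_j$ in which $K_j=\sqrt2\,\DD^+$.
Here $\DD$ consists of the integer vectors with even sum, and $\DD^+=\DD\cup((\frac12,\dots,\frac12)+\DD)$.
The vectors of odd norm are those of the second coset.

Let $\lm\in E_1$ be a degree of $U_{d_2}$.
Applying \eqref{rel} to $\mu\in K_1$ gives $\sqrt2\lm\in\DD^+$.
Squaring (T) gives $|\lm|^2+3/2\in\Z$, so $\sqrt2\lm\notin\DD$.
The set of degrees is stable under adding $\mu_1$ for $\mu\in\Ga$.
Hence the projection of $\Ga$ to $E_1$ lies in $\DD/\sqrt2$.
By unimodularity, $\Ga_1\supset\sqrt2\,\DD^\circ$, and likewise for $\Ga_2$.

In particular $\Ga\supset\sqrt2\,\Z^{24}$.
Therefore
\begin{equation}\label{Niem}
\Ga=\{y/\sqrt2\mid y\in\Z^{24},\ y\bmod2\in\cG'\}
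\end{equation}
for a doubly even self-dual code $\cG'$ containing $B_1$ and $B_2$.

By \eqref{root}, every root $\be$ lies in some $\Ga_j$, and $d_{3-j}(e^\be)=-e^\be$.
So the sum of two roots is never a root.
This excludes words of weight $4$, and $\cG'$ is a Golay code.
The Golay code is unique and ${\rm M}_{24}$ is transitive on dodecads \cite{CS}, so we may take $\cG'=\cG$.

Since $\al_i/\sqrt2$ has odd norm $k$, the vector $\sqrt2\al_i$ has odd entries in its block.
The matrix $H$ with rows $\sqrt2\al_i$ is thus a $k$-pair, and $C=C_H$.

\medskip\noindent
{\bf Step 3. The lift.}
Conversely, let $H$ be any $k$-pair.
Define $\Ga$ by \eqref{Niem} with $\cG'=\cG$, and let $\sqrt2\al_i$ be the $i$-th row of $H$.
A dodecad contains no other nonzero codeword.
So $\Ga_j=\sqrt2\,\DD^\circ$, and the projection of $\Ga$ to $E_j$ is $\Ga_j^\circ=\DD/\sqrt2$.
Since $2\Ga_j^\circ\subset\Ga_j$, the group $D$ preserves $\Ga$.

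For $i,i'\in B_j$, the vector $(\al_i-\al_{i'})/\sqrt2$ is integral of even norm, so $\al_i-\al_{i'}\in2\Ga_j^\circ$.
Hence the character $\chi_j(\mu)=(-1)^{\ip\mu{\al_i}}$ of $\Ga_j$ does not depend on $i\in B_j$.
Its kernel is $K_j\cong\sqrt2\,\DD^+$, which contains $2\Ga_j^\circ$, and it is $-1$ on roots.
By Step 1 and \eqref{root}, an extremal datum must satisfy
\begin{equation}\label{chi}
d_{3-j}(e^\mu)=\chi_j(\mu)e^\mu\qquad(\mu\in\Ga_j,\ j=1,2).
\end{equation}
We claim that there is exactly one lift with this property, up to equivalence.

Fix an automorphism $\theta$ of $\C\{\Ga\}$ covering $-1$; it is unique up to conjugacy.
The automorphisms $a$ which cover $d_1$ and commute with $\theta$ form a coset of $\Hom(\Ga,\pm1)$ \cite[Chapter 5]{FLM}.
For such an $a$, let $\psi_2$, $\psi_1$ and $\psi$ be the characters by which $a$ acts on $\C\{\Ga_2\}$, $\theta a$ acts on $\C\{\Ga_1\}$, and $a^2$ acts on $\C\{\Ga\}$.
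They take the values $\pm1$, since these maps commute with $\theta$.

The integer $\ip\mu{d_1\mu}=2|\mu_2|^2-|\mu|^2$ is even, so $e^\mu$ commutes with $a(e^\mu)$.
Applying $a$ to their product gives $\psi_2(2\mu_2)=\psi(\mu)$.
In the same way $\psi_1(2\mu_1)=\psi(\mu)$.
Hence the character $\psi_1\times\psi_2$ of $\Ga_1\op\Ga_2$ is trivial on $2\Ga$, and so is $\chi_1\times\chi_2$.
Multiplying $a$ by an element of $\Hom(\Ga,\pm1)$, we can therefore arrange $\psi_j=\chi_j$.
Then $\psi=1$, so $d_1=a$ and $d_2=\theta a$ define an action of $D$.

Two such choices of $a$ differ by a character $\xi\in\Hom(\Ga,\pm1)$ which is trivial on $\Ga_1\op\Ga_2$.
This sublattice is the kernel of $\mu\mapsto2\mu_1+2\Ga$.
So $\xi(\mu)=\phi(2\mu_1)=\phi(\mu)\phi(d_1\mu)$ for some $\phi\in\Hom(\Ga,\pm1)$, and the two choices are conjugate by $\phi$.

Finally, the condition $\theta(e^{\al_i})=(e^{\al_i})^{-1}$ determines $e^{\al_i}$ up to sign.
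Since $\chi_j(\al_i)=1$ for $i\in B_j$, we obtain a lift.
This proves the claim.

Every datum with this lift is extremal.
Indeed $W_1^D=0$ by \eqref{chi}.
By \eqref{rel} and \eqref{chi}, the degrees of $U_{d_{3-j}}$ lie in $K_j^\circ\setminus\Ga_j^\circ$, and so have norm at least $3/2$.
Thus all three twisted modules have lowest weight at least $3/2$.

\medskip\noindent
{\bf Step 4. The cosets and the characters.}
The reduction $\bar C\cong kC$ of $C$ modulo $2$ is a self-dual binary code.
A word of $\bar C$ supported in $B_j$ comes from $\Ga_j$, so it is $0$ or $B_j$, and $B_j$ comes from a root.
In particular $w_j(c)$ is even for $c\in C$.
Put $Q_j(x)=(-1)^{\binom{w_j(x)}2}$ and $(x,c)_j=(-1)^{\sum_{i\in B_j}x_ic_i}$.
Then
\begin{equation}\label{Q}
Q_j(x+c)=Q_j(x)Q_j(c)(x,c)_j\qquad(c\in C).
\end{equation}
The kernel of $C\to C[d]$ is the sum of the groups $c(K_j)$ with $B_j\subset d$, each of order $k^6$.
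So $\dim U_d(x)=1$ for $x\in X_d$, by Lemma \ref{support}.

Take a compatible action on $U_d$.
For $x\in X_d$ fixed by $d_j$, let $\eta_j(d,x)$ be the scalar $(d_j)_x$.
If $c=c(\mu)\in C$ is also fixed by $d_j$, then
\begin{equation}\label{rec}
\eta_j(d,x+c)=\eta_j(d,x)\,\eps_{d_j}(c)\,(x,c)_j.
\end{equation}
To see this, use $d_j(e^\mu)=\eps_{d_j}(c)e^{-2\mu_j}e^\mu$.
If $B_j\subset d$, then $e^{-2\mu_j}$ acts on $U_d(x+c)$ as $(x+c,c)_j=(x,c)_j$.
If $B_j\cap d=\emptyset$, then $(d_j)_{x+c}\,e^\mu=\eps_{d_j}(c)e^{2\lm_j}e^\mu d_j$, and moving $e^{2\lm_j}$ past $e^\mu$ gives the same sign.

By \eqref{Q} and the case $d=0$ of \eqref{rec}, $\ell_j=\eps_{d_j}Q_j$ is a character of the group $\{c\in C\mid d_jc=c\}=kC\op c(K_{3-j})$.
It has values $\pm1$, so it factors through $\bar C$.
By \eqref{chi}, $\ell_1(B_2)=-1$.
Hence $\ell_1(c)(-1)^{c_{24}}$ depends only on the restriction of $c\bmod2$ to $B_1$.
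Changing the sign of $e^{\al_i}$ for $i\in B_1$ multiplies $\ell_1(c)$ by $(-1)^{c_i}$ and does not affect $\ell_2$.
The same argument applies to $\ell_2$.
We may therefore normalize
\begin{equation}\label{ell}
\ell_1(c)=(-1)^{c_{24}},\qquad\ell_2(c)=(-1)^{c_1}.
\end{equation}

If $d_jc=c$, then $\ee(\sum_{i\in B_j}c_i^2/4k)=\ee(kw_j(c)/4)=Q_j(c)$.
So the equation in \eqref{Xd} reads $\ee(x\cdot c/2k)=\prod_{B_j\subset d}\ell_j(c)$.
The vector $s_d$ solves it, and hence $X_d=s_d+C[d]$.

Two $d_j$-fixed elements of $X_d$ differ by the image of a $d_j$-fixed codeword.
This is clear if $B_j\cap d=\emptyset$; otherwise we adjust the codeword by an element of $c(K_j)$.
By \eqref{Q}, \eqref{rec} and \eqref{ell}, the signs $\eta_j(d,x)$ are therefore given by \eqref{eta} for some constants $\kappa_j(d)=\pm1$, with $\kappa_j(0)=1$.

\medskip\noindent
{\bf Step 5. The constants.}
The line $U_{d_j}(s_{d_j})$ has weight $(k+3)/4$, and $U_\1$ has weight $3/2$.
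So $\ee(L(0))$ has square $1$ on each $U_d$, and (T) says that
\begin{equation}\label{kT}
\kappa_1(d_1)=\kappa_2(d_2)=\delta,\qquad\kappa_1(\1)\kappa_2(\1)=-1.
\end{equation}
For $d\ne0$ there are exactly two compatible actions on $U_d$ satisfying (T).
Indeed, $d$ must act as $\ee(L(0))$, and a second generator of $D$ may act by either of the two implementing operators of square $1$.
Both commute with $L(0)$.
Thus $\kappa_2(d_1)$, $\kappa_1(d_2)$ and $\kappa_1(\1)$ are still free.

By Lemma \ref{TS}, it remains to impose (S) for the three unordered pairs of distinct nonzero words.
For these $I=\emptyset$.
Take $\mu=\al_1+\al_{24}$, so that $\ee(|\mu|^2/8)=-1$.

The space $U_{d_1,\al_{24}/2}$ is the sum of the two lines labelled $s_{d_1}$ and $s_{d_1}+B_1$.
On both lines, $e^\mu d_2=e^{\al_1}(d_2)_x$ acts as $\kappa_2(d_1)$, and $d_1$ acts as $-\delta$.
Therefore
\[
f_{d_1,d_2,\mu}=2\kappa_2(d_1),\qquad f_{d_1,\1,\mu}=-2\delta\kappa_2(d_1).
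\]
The restriction of $X_\1$ to $B_1$ covers each word of odd weight twice.
Hence
\begin{align*}
f_{\1,d_1,\mu}&=2\kappa_1(\1)\sum_{t\in\Z_2^{12},\ |t|\text{ odd}}(-1)^{t_1+(|t|-1)/2}\\
&=2\kappa_1(\1)\,{\rm Im}\big((1-\sqrt{-1})(1+\sqrt{-1})^{11}\big)=128\,\kappa_1(\1).
\end{align*}
The same formulas hold with the two blocks exchanged.
So (S) is equivalent to
\[
\kappa_1(d_2)=-\kappa_2(d_1),\qquad\kappa_1(\1)=\delta\kappa_2(d_1),\qquad\kappa_2(\1)=\delta\kappa_1(d_2).
\]

Together with \eqref{kT}, these equations have exactly two solutions, distinguished by $\kappa_2(d_1)$.
The one with $\kappa_2(d_1)=1$ is \eqref{table}.
Changing the signs of all $e^{\al_i}$ with $i\in B_1$ preserves \eqref{ell}.
It replaces each label $x\in X_{d_1}$ by $x+B_1$ and leaves the operator $(d_2)_x$ unchanged, so it reverses $\kappa_2(d_1)$.
Thus the two solutions are equivalent.

We have shown that each $k$-pair carries exactly one extremal datum with this $D$, up to equivalence, and that every non-standard extremal datum arises in this way.
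Consequently $H$ and $H'$ give equivalent data if and only if an isometry of $\Ga$ carries the set $\{\pm\al_i\}$ of $H$ to that of $H'$.
The isometry group of $\Ga$ permutes its $24$ pairs of roots and is $2^{24}{:}{\rm M}_{24}$.
So this condition is the equivalence of $k$-pairs.
Theorem \ref{odd} now follows from Theorem \ref{main}.
\qed

\section{Non-standard subVOAs of the moonshine module}
We now show that the standard embeddings never exhaust the classification, and we count the others in the first odd case.

\subsection{Existence for every $k$}

\begin{cor}
For every $k\ge2$ there is an embedding $(V_L^+)^{\ot24}\to\Vn$ which is not equivalent to a standard one.
For $k\ne2,4$ its image is not conjugate to any subVOA constructed in {\rm\cite{Sh}}.
\end{cor}

\begin{proof}
Two Hadamard matrices of order $12$ form a $3$-pair.
By Theorem \ref{odd} they give $\Vn=\bigoplus_{d\in D}W(d)^D$ with $|D|=4$, where $d_{3-j}$ acts trivially on $\C\{K_j\}$ and $K_j\cong\sqrt2\,\DD^+$.

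By \cite[Theorem 5.1]{HM}, $\DD^+$ contains $12$ mutually orthogonal vectors of norm $k$ for every $k\ge2$.
So we can choose new vectors $\al_i$ of norm $2k$, twelve in each $K_j$.
Normalize $e^{\al_i}$ by $\theta(e^{\al_i})=(e^{\al_i})^{-1}$.
Then $W^D$ contains the corresponding copy of $F$, and $W(d)$ has type $d$ for it.
Thus four types occur in $\Vn$.
Now apply Theorem \ref{main} (iii) and Remark \ref{sub}.
\end{proof}

\subsection{The case of the $W_4$ algebra}

\begin{cor}
Let $k=3$.
The Monster conjugacy classes of subVOAs of $\Vn$ isomorphic to $(V_L^+)^{\ot24}$ consist of one class for each equivalence class of extremal Type II codes of length $24$ over $\Z_6$, and exactly $315$ further classes.
\end{cor}

\begin{proof}
A $3$-pair is a pair of Hadamard matrices of order $12$.
Such a matrix is unique up to signed row and column permutations, and its automorphisms induce ${\rm M}_{12}$ on the columns \cite{Ha}.
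So these matrices, taken up to signed row permutations and column signs, form the $S_{12}$-set $Y=S_{12}/{\rm M}_{12}$.
The stabilizer of $\{B_1,B_2\}$ in ${\rm M}_{24}$ is ${\rm M}_{12}{:}2$.
We must count its orbits on $Y\times Y$.

Let $\pi$ be the permutation character of $Y$, and put $z(g)=|C_{{\rm M}_{12}}(g)|$.
Then $\pi(g)=|C_{S_{12}}(g)|\sum_h1/z(h)$, where $h$ runs over the classes of ${\rm M}_{12}$ with the cycle type of $g$.
The class list in \cite{Atlas} gives the following values on $B_1$.
\[
\begin{array}{c|ccccccc}
g&1A&2A&2B&3A&3B&4A&4B\\ \hline
\text{cycle type}&1^{12}&2^6&1^42^4&1^33^3&3^4&2^24^2&1^44^2\\
z&95040&240&192&54&36&32&32\\
\pi&5040&192&48&18&54&8&24
\end{array}
\]
\[
\begin{array}{c|ccccccc}
g&5A&6A&6B&8A&8B&10A&11A,\,11B\\ \hline
\text{cycle type}&1^25^2&6^2&1{\cdot}2{\cdot}3{\cdot}6&4{\cdot}8&1^22{\cdot}8&2{\cdot}10&1{\cdot}11\\
z&10&12&6&8&8&10&11\\
\pi&10&6&6&4&4&2&2
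\end{array}
\]
On $B_2$ the cycle types of $4A$ and $4B$ are exchanged, as are those of $8A$ and $8B$, and the others are unchanged.
Hence the average number of fixed points of an element of ${\rm M}_{12}$ on $Y\times Y$ is
\[
\sum_{\text{classes}}\frac{\pi(g|_{B_1})\,\pi(g|_{B_2})}{z(g)}=556.
\]

An element $g$ which exchanges $B_1$ and $B_2$ has $\pi(g^2)$ fixed points.
For the nine classes of such elements, the pairs $(z(g),g^2)$ are
\[
(120,1A),\quad(24,2B),\quad(12,2A),\quad(6,3B),\quad(6,6A),
\]
together with $(10,5A)$ twice and $(6,6B)$ twice \cite{Atlas}.
The average over this coset is $42+2+16+9+1+2+2=74$.
By Burnside's lemma there are $(556+74)/2=315$ orbits.
Theorems \ref{main} and \ref{odd} and Remark \ref{sub} complete the proof.
\end{proof}

\end{document}
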